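\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dd}{\mathrm{d}}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\title{A Short Proof of Three-Price Debiasing\\ with Forward-Looking Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Retailers often measure price sensitivity with switchback experiments, which post a random price in each period. Buyers who wait for discounts distort these measurements. Wu, Johari, Syrgkanis, and Weintraub showed that three prices suffice to undo the distortion: they gave two asymptotically unbiased estimators of the demand gradient, one based on same-day sales and one on total sales. We give a short proof of this result for both estimators at once. It keeps the full generality of the original, including time-varying demand, patience correlated with values, and arbitrary beliefs about prices after the experiment. The proof credits each sale to the buyer who makes it. Up to end effects, a buyer's expected contribution to either estimator is the same two-step function of her value, and the area under that function does not depend on her patience. No auxiliary infinite experiment is needed, and same-day sales need not be reconstructed from total sales. The argument also yields a bias bound at every finite horizon.
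\end{abstract}

\section{Introduction}
\label{sec:intro}

Randomized experiments are a routine input to pricing decisions on online platforms. When all customers must see the same price, the seller randomizes over time, in what is called a \emph{switchback experiment} \citep{bojinov2023}. The quantity of interest is how demand would change if the price were changed permanently. The experiment, however, creates something that no permanent price does, namely a reason to wait. A customer who would pay today's price may postpone her purchase because a discount is likely soon.

\citet{wu2024} built a general model of this behavior. They proved that two experimental prices cannot identify the demand gradient, and that three can. Concretely, let the seller draw each period's price uniformly from $p_*$, $p_*-\epsilon$, and $p_*-2\epsilon$, and let $C^{(0)},C^{(1)},C^{(2)}$ be the average sales at these prices. Then
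\begin{equation}
\label{eq:intro}
\frac{2}{3\epsilon}\left(2C^{(1)}-C^{(0)}-C^{(2)}\right)
\end{equation}
is asymptotically unbiased for the demand gradient at $p_*$, as the experiment becomes long and $\epsilon$ becomes small. A companion estimator uses only \emph{same-day} sales, those made to buyers in their period of arrival. The seller needs to know nothing about how patient buyers are.

The estimators are simple, but their analysis has several stages. It solves the buyer's problem in an experiment that never ends, and then sandwiches the actual problem between two never-ending ones. It couples actual sales with sales under the never-ending policy. It decomposes sales into densities indexed by patience, analyzes each level, and integrates. Finally, it reaches \eqref{eq:intro} by reconstructing each same-day average from total sales, which takes a further counting argument and a further passage to the limit. This raises the question we address: \emph{can the expectation of both estimators be computed directly, in the experiment that is actually run?}

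It can, by following a single buyer. Our proof has three parts.
\begin{enumerate}
\item \emph{One Bellman equation determines behavior.} Taking the supremum and infimum of the value of waiting over all histories locates the buyer's purchase thresholds, up to an error proportional to the probability that the experiment ends (Lemma~\ref{lem:buyer}).
\item \emph{The two estimators score each buyer alike.} Each estimator is a sum of scores, one per buyer. Up to end effects, both expected scores equal one step function of the buyer's value, whose integral is $-\epsilon$ at every patience level (Lemma~\ref{lem:score}).
\item \emph{Only that integral matters.} The step function lives on an interval of length $O(\epsilon)$, where the density of values is nearly constant. It therefore counts buyers just as a permanent price change of size $\epsilon$ would (Theorem~\ref{thm:main}).
\end{enumerate}

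Theorem~\ref{thm:main} contains Theorems~4 and~5 of \citet{wu2024}, with the same uniformity over demand processes and the same $O(\epsilon)$ rate. It uses none of their intermediate results, and the complete proof, in Appendices~\ref{app:buyer} and~\ref{app:debias}, takes under two pages. As a by-product we obtain a bias bound at each finite horizon, with no assumption on how the distribution of patience changes over time (Proposition~\ref{prop:finite}).

\subsection{Related Work}
\label{sec:related}

\paragraph{The Three-Price Theorem}
The model, the estimators, and the theorem are due to \citet{wu2024}, and we know of no proof other than theirs. We refer throughout to the numbering in their revised arXiv version. Three ingredients below also come from their paper: the formula for the purchase thresholds, the algebraic cancellation of patience, and the count of delayed purchases by arrival period and first acceptable price, which appears in their reconstruction of same-day sales. What is new here is the direct derivation of the thresholds in an experiment that can end, and the buyer-level score that handles both estimators in one calculation. We do not revisit their two-price results.

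\paragraph{Switchback Experiments and Strategic Buyers}
\citet{bojinov2023} study the design of switchback experiments with carryover effects, and \citet{liu2026} give randomization tests for carryover and anticipation. \citet{light2026} consider local price experiments, including three-point designs, run by competing sellers; there the bias comes from rivals' unobserved prices. Strategic waiting is studied outside experimentation by \citet{su2007} and \citet{li2014}, among others.

\paragraph{Optimal Stopping and Kernel Estimation}
The threshold formula is a form of the reservation-value equation of sequential search \citep{mccall1970}. Bounding a history-dependent continuation value through its supremum and infimum is a device familiar from bargaining theory \citep{shaked1984}. Our last approximation is the usual bias calculation for a kernel density estimator \citep{parzen1962}, with a kernel that varies with patience. We borrow these ideas but prove everything we need from them.

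\section{A Warm-Up: Equal Probabilities and Locally Uniform Values}
\label{sec:warmup}

This section is informal, and the proof does not rely on it. Let the three prices be equally likely and ignore the end of the experiment. Suppose that all buyers have discount factor $\gamma$ and that values have constant density $f$ near $p_*$, so the demand gradient is $-f$. Write $\theta=\gamma/(1-\gamma)$.

Over $T$ periods, each price is posted about $T/3$ times. The estimator \eqref{eq:intro} therefore gives a score of $-2$, $4$, or $-2$ to a purchase at the high, middle, or low price, and divides the total score by $\epsilon T$. A buyer pays the first price she finds acceptable, which is uniform over the prices she accepts. Her expected score is thus $0$ if she accepts all three prices, $1$ if she accepts the lower two, and $-2$ if she accepts only the lowest.

The last two groups occupy adjacent bands of values. For myopic buyers both bands have width $\epsilon$. Patience stretches the upper band to width $\epsilon(1+2\theta/3)$ and the lower band to width $\epsilon(1+\theta/3)$. The expected score per period is
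\[
1\cdot f\epsilon\left(1+\tfrac{2\theta}{3}\right)-2\cdot f\epsilon\left(1+\tfrac{\theta}{3}\right)=-f\epsilon .
\]
The upper band stretches twice as much and carries half the weight, so patience cancels. The general proof is this calculation with the errors tracked.

\section{Model and Preliminaries}
\label{sec:model}

We use the model of \citet{wu2024}. A unit mass of infinitesimal buyers arrives in each period $t=1,2,\ldots$. A buyer wants one unit and has a value $v\in[0,V]$, a patience level $\gamma\geq0$, and a belief about future prices. Buying at price $p$ after a delay of $\tau$ periods gives her utility $\gamma^\tau(v-p)$, and never buying gives zero. Prices are nonnegative under every belief. The joint distribution of types is deterministic and may change from period to period.

\begin{assumption}[Patience]
\label{ass:patience}
Every buyer has $\gamma<\Gamma$, for a constant $\Gamma<1$.
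\end{assumption}

\paragraph{Optimal Behavior}
A public history $h$ records the prices so far and whether the experiment has ended. Write $p(h)$ for its current price. For a buyer who has not yet bought, let $J(h)$ be her optimal value and $W(h)$ the value of waiting. Both lie in $[0,V]$ and satisfy the Bellman equation of discounted optimal stopping,
\begin{equation}
\label{eq:bellman}
J(h)=\max\{v-p(h),\,W(h)\},\qquad W(h)=\gamma\,\E[J(h')\mid h],
\end{equation}
where $h'$ is next period's history under her belief. She buys if $v-p(h)>W(h)$ and waits if $v-p(h)<W(h)$. Strategies are measurable, and the rule for breaking ties will not matter.

\subsection{Estimands}

Let $D_t(p)$ be the mass of period-$t$ arrivals with $v\geq p$, and put $\bar D_m=\frac1m\sum_{t=1}^m D_t$. Fix an original price $p_*$ and an interval $I=(p_*-\epsilon_0,p_*+\epsilon_0)$.

\begin{assumption}[Long-Run Demand]
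\label{ass:limit}
The averages $\bar D_m$ converge pointwise to a function $D$, which is twice differentiable with $|D''|\leq\rho$ on $I$.
\end{assumption}

The estimand is the \emph{demand gradient} $D'(p_*)$. To allow patience to be correlated with values, let $G_t$ be the distribution of patience among period-$t$ arrivals, and let $D_{t\mid\gamma}(p)$ be the conditional probability that $v\geq p$ given arrival period $t$ and patience $\gamma$.

\begin{assumption}[Smooth Conditional Demand]
\label{ass:smooth}
For every $t$ and $G_t$-almost every $\gamma$, the function $D_{t\mid\gamma}$ is twice differentiable on $I$, with $|D'_{t\mid\gamma}(p_*)|\leq d_0$ and $|D''_{t\mid\gamma}|\leq\rho$ on $I$.
\end{assumption}

\begin{assumption}[Conditional Time Averages]
\label{ass:averages}
The distributions $G_t$ have densities $\mu_t\leq H$ with respect to one probability measure $\nu$. For $\nu$-almost every $\gamma$, the averages $\frac1m\sum_{t=1}^m\mu_t(\gamma)D_{t\mid\gamma}(p)$ converge at every price $p$.
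\end{assumption}

\subsection{Switchback Experiment Design}

The experimental prices are $p^{(i)}=p_*-i\epsilon$ for $i=0,1,2$. In each period the seller independently posts $p^{(i)}$ with a fixed probability $q_i>0$. We write $P$ for a price drawn from this distribution. After each period the experiment ends with probability $\delta\in(0,1)$, independently of all prices, and $T$ denotes its last period. A history is \emph{running} if the experiment has not ended.

\begin{assumption}[Beliefs]
\label{ass:beliefs}
Buyers see when the experiment ends. At a running history, each buyer believes that with probability $1-\delta$ it continues and the next price is a fresh draw of $P$. Her belief about prices after the end is arbitrary and may depend on the history.
\end{assumption}

Assumptions~\ref{ass:patience}--\ref{ass:beliefs} are implied by the five assumptions of \citet{wu2024}. Their fourth assumption is split here into Assumptions~\ref{ass:smooth} and~\ref{ass:averages}, and we have dropped its conditions on the derivatives of the conditional time averages.

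\subsection{Estimators}

Let $C_t$ be total sales in period $t$, and let $N_t$ be the part sold to period-$t$ arrivals. Define
\[
N^{(i)}=\frac1{q_iT}\sum_{t=1}^T N_t\,\ind{p_t=p^{(i)}},\qquad
C^{(i)}=\frac1{q_iT}\sum_{t=1}^T C_t\,\ind{p_t=p^{(i)}} .
\]
With $\lambda=q_2/q_1$, the two estimators of \citet{wu2024} are\footnote{They first define the second estimator by replacing $N^{(0)},N^{(1)},N^{(2)}$ in the first with $C^{(0)}$, $q_0C^{(0)}+(q_1+q_2)C^{(1)}$, and $\sum_iq_iC^{(i)}$. Collecting terms gives \eqref{eq:dC}, a form they also record.}
\begin{align}
\hat d_N&=\frac1\epsilon\sum_{i=0}^2a_iN^{(i)}, & (a_0,a_1,a_2)&=(-\lambda,\ 1+2\lambda,\ -1-\lambda),\label{eq:dN}\\
\hat d_C&=\frac1\epsilon\sum_{i=0}^2b_iC^{(i)}, & (b_0,b_1,b_2)&=q_2(1+\lambda)\,(-1,\ 2,\ -1).\label{eq:dC}
\end{align}

\begin{definition}[Asymptotic Unbiasedness]
Fix the probabilities $q_i$ and the constants in the assumptions. An estimator $\hat d$ is \emph{asymptotically unbiased} if $\lim_{\delta\to0}\E[\hat d]$ exists for all small $\epsilon$ and converges to $D'(p_*)$ as $\epsilon\to0$, uniformly over the demand processes that satisfy the assumptions.
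\end{definition}

Throughout, $c$ and the constants in $O(\cdot)$ depend only on $q_0,q_1,q_2,\Gamma,d_0,\rho$, and $\epsilon_0$.

\section{Buyer Behavior in an Experiment That Can End}
\label{sec:buyer}

For a buyer with patience $\gamma$, put $\theta=\gamma/(1-\gamma)$ and define the thresholds
\[
x_i=x_i(\gamma)=p^{(i)}+\theta\,\E\big[(p^{(i)}-P)_+\big],\qquad i=0,1,2 .
\]
Explicitly,
\begin{equation}
\label{eq:widths}
x_2=p_*-2\epsilon,\qquad x_1-x_2=\epsilon(1+\theta q_2),\qquad x_0-x_1=\epsilon\big(1+\theta(q_1+q_2)\big).
\end{equation}
Because her beliefs about the end of the experiment are unrestricted, the buyer's decisions can depend on the whole history. The next lemma confines this dependence to values very close to a threshold.

\begin{lemma}[Purchase Thresholds]
\label{lem:buyer}
Let Assumptions~\ref{ass:patience} and~\ref{ass:beliefs} hold, and put $\kappa=\delta V/(1-\Gamma)$. At every running history with current price $p^{(i)}$, a buyer still in the market buys if $v>x_i+\kappa$ and waits if $v<x_i-\kappa$.
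\end{lemma}

Call a buyer \emph{marginal} if $|v-x_i|\leq\kappa$ for some $i$. Every other buyer has a fixed set of acceptable prices for as long as the experiment runs, and she buys the first time one of them is posted.

\section{Debiasing with Three Prices, One Buyer at a Time}
\label{sec:debias}

\subsection{Asymptotic Unbiasedness with Known or Unknown Arrival Times}

\begin{theorem}
\label{thm:main}
Let Assumptions~\ref{ass:patience}--\ref{ass:beliefs} hold, and let $0<\epsilon<(1-\Gamma)\epsilon_0/4$. Then $\E[\hat d_N]$ and $\E[\hat d_C]$ converge as $\delta\to0$ to a common limit $\ell$, and
\[
|\ell-D'(p_*)|\leq c\,\epsilon .
\]
In particular, both estimators are asymptotically unbiased.
\end{theorem}

To prove the theorem, we index sales by buyer. Give each buyer two \emph{scores}. The score $Y_N$ is $a_i/q_i$ if she buys at price $p^{(i)}$ in her arrival period. The score $Y_C$ is $b_i/q_i$ if she buys at price $p^{(i)}$ at any time during the experiment. In all other cases the score is zero. Since nobody buys twice, each estimator $\hat d$ and its score $Y$ satisfy, on every sample path,
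\begin{equation}
\label{eq:scores}
\hat d=\frac1{\epsilon T}\sum_{t=1}^T\langle Y\rangle_t ,
\end{equation}
where $\langle\cdot\rangle_t$ denotes the average over the buyers who arrive in period $t$. Both scores are governed by the step function
\begin{equation}
\label{eq:phi}
\varphi(v,\gamma)=\sum_{i=0}^2a_i\,\ind{v\geq x_i}
=\lambda\,\ind{x_1\leq v<x_0}-(1+\lambda)\,\ind{x_2\leq v<x_1}.
\end{equation}

\begin{lemma}[Expected Score of a Buyer]
\label{lem:score}
Let Assumptions~\ref{ass:patience} and~\ref{ass:beliefs} hold. If a buyer arrives in period $t\leq m$ and is not marginal, then for $Y\in\{Y_N,Y_C\}$,
\[
\big|\E[Y\mid T=m]-\varphi(v,\gamma)\big|\leq(1-q_2)^{m-t+1}\,|\varphi(v,\gamma)| .
\]
Moreover, $\int_{\mathbb R}\varphi(v,\gamma)\,\dd v=-\epsilon$ for every $\gamma$.
\end{lemma}

The first claim removes the distinction between the two estimators, and the second removes patience. Indeed, $\varphi$ has the same integral as $-\ind{p_*-\epsilon\leq v<p_*}$, which is the effect on a buyer's demand of a permanent price increase from $p_*-\epsilon$ to $p_*$. Averaging over buyers then gives the theorem.

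\subsection{Bias at a Finite Horizon}

The proof takes no limit until its last step. Stopping one step early gives the following bound.

\begin{proposition}
\label{prop:finite}
Let Assumptions~\ref{ass:patience}, \ref{ass:smooth}, and~\ref{ass:beliefs} hold, and let $0<\epsilon<(1-\Gamma)\epsilon_0/4$. For $\hat d\in\{\hat d_N,\hat d_C\}$, every $\delta\in(0,1)$, and every $m\geq1$,
\[
\left|\E[\hat d\mid T=m]-\frac{\bar D_m(p_*)-\bar D_m(p_*-\epsilon)}{\epsilon}\right|
\leq c\left(\epsilon+\frac{V\delta}{\epsilon}+\frac1m\right).
\]
If Assumption~\ref{ass:limit} also holds, then $\limsup_{\delta\to0}|\E[\hat d]-D'(p_*)|\leq c\,\epsilon$.
\end{proposition}

The three error terms come from the curvature of demand, from marginal buyers, and from buyers still waiting at the end. Assumption~\ref{ass:averages} thus serves only to make the limit in Theorem~\ref{thm:main} exist. For instance, the proposition allows each period's buyers to share a patience level that never recurs, a case that \citet{wu2024} note is excluded by their assumptions.

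\section{Conclusion}
\label{sec:conclusion}

We have given a short proof that both three-price estimators of \citet{wu2024} are asymptotically unbiased. Seen from a single buyer, the two estimators are the same kernel estimate of the density of values at the original price, up to sign and end effects. Patience changes the shape of the kernel and leaves its integral fixed. Heterogeneous patience and time-varying demand then need no separate treatment, since they only change the population over which the kernel is averaged.

Our analysis concerns expectations. The two scores have nearly the same mean but different distributions, and the representation \eqref{eq:scores} may be a convenient starting point for comparing the variances of the estimators.

\appendix

\section{Proof of Results in Section~\ref{sec:buyer}}
\label{app:buyer}

\begin{proof}[Proof of Lemma~\ref{lem:buyer}]
Fix the buyer. For a running history $h$, let $hP$ be its extension by one more running period with price $P$. By Assumption~\ref{ass:beliefs}, next period's history is $hP$ except on an event of probability $\delta$. Since $J$ takes values in $[0,V]$, the Bellman equation \eqref{eq:bellman} gives
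\[
\Big|W(h)-\gamma\,\E\max\{v-P,\,W(hP)\}\Big|\leq\delta V .
\]
Let $W^+$ and $W^-$ be the supremum and infimum of $W$ over running histories from her arrival onward. Replace $W(hP)$ by $W^+$, use $\max\{v-P,w\}=w+(v-w-P)_+$, and take the supremum over $h$. Doing the same with $W^-$ and the infimum, we obtain
\begin{align*}
(1-\gamma)W^+&\leq\gamma\,\E(v-W^+-P)_++\delta V,\\
(1-\gamma)W^-&\geq\gamma\,\E(v-W^--P)_+-\delta V .
\end{align*}
If she waits at price $p^{(i)}$ at some running history, then $v-p^{(i)}\leq W^+$. Substituting this into both sides of the first inequality gives
\[
(1-\gamma)(v-p^{(i)})\leq\gamma\,\E(p^{(i)}-P)_++\delta V,
\]
so $v\leq x_i+\kappa$. If she buys at price $p^{(i)}$ at some running history, then $v-p^{(i)}\geq W^-$, and the second inequality gives $v\geq x_i-\kappa$ in the same way.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:debias}}
\label{app:debias}

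\subsection{Proof of Lemma~\ref{lem:score}}

\begin{proof}
Given $T=m$, the first $m$ histories are running and their prices are independent draws of $P$. By Lemma~\ref{lem:buyer}, the buyer accepts exactly the prices with index in $A=\{i:v\geq x_i\}$. If $A$ is empty, her scores and $\varphi$ all vanish. Otherwise put $Q=\sum_{i\in A}q_i\geq q_2$. For $i\in A$ and $0\leq k\leq m-t$, she buys at price $p^{(i)}$ in period $t+k$ with probability $(1-Q)^kq_i$. Hence
\[
\E[Y_N\mid T=m]=\sum_{i\in A}a_i=\varphi,\qquad
\E[Y_C\mid T=m]=\big(1-(1-Q)^{m-t+1}\big)\cdot\frac1Q\sum_{i\in A}b_i .
\]
Both claims now follow from the identity
\begin{equation}
\label{eq:key}
q_2(1+\lambda)=\lambda(q_1+q_2).
\end{equation}
First, for $A=\{0,1,2\}$, $\{1,2\}$, and $\{2\}$, the factor $\frac1Q\sum_{i\in A}b_i$ equals $0$, $\lambda$, and $-(1+\lambda)$, respectively. In each case this is $\varphi$. Second, by \eqref{eq:widths} and \eqref{eq:key},
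\[
\int_{\mathbb R}\varphi\,\dd v
=\lambda\epsilon\big(1+\theta(q_1+q_2)\big)-(1+\lambda)\epsilon(1+\theta q_2)=-\epsilon .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\hat d$ be either estimator. The scores and $\varphi$ are $O(1)$, and the thresholds satisfy
\[
|x_i-p_*|\leq 2\epsilon/(1-\Gamma)<\epsilon_0/2 .
\]
By Assumption~\ref{ass:smooth}, values have a conditional density $f_{t,\gamma}=-D'_{t\mid\gamma}$ on $I$ that is $\rho$-Lipschitz and at most $d_0+\rho\epsilon_0$.

\emph{Step 1: replace scores by $\varphi$.}
The marginal buyers arriving in any period have mass $O(\kappa)$. This follows from the density bound if $\kappa\leq\epsilon_0/2$, and is trivial otherwise. The density bound also gives $\langle|\varphi|\rangle_t=O(\epsilon)$, since $\varphi$ vanishes outside $[x_2,x_0)$. Apply Lemma~\ref{lem:score} to the nonmarginal buyers in \eqref{eq:scores}, and use $\sum_{t\leq m}(1-q_2)^{m-t+1}\leq1/q_2$. This yields
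\begin{equation}
\label{eq:step1}
\E[\hat d\mid T=m]=\ell_m+O\!\left(\frac{V\delta}{\epsilon}+\frac1m\right),
\qquad\text{where}\quad \ell_m=\frac1{\epsilon m}\sum_{t=1}^m\langle\varphi\rangle_t .
\end{equation}
Note that $\ell_m$ depends neither on $\delta$ nor on the choice of estimator.

\emph{Step 2: replace $\varphi$ by a permanent price change.}
For fixed $\gamma$, the function $\psi(v)=\varphi(v,\gamma)+\ind{p_*-\epsilon\leq v<p_*}$ is $O(1)$ and is supported within $2\epsilon/(1-\Gamma)$ of $p_*$. By Lemma~\ref{lem:score} its integral is zero, so
\[
\int\psi(v)f_{t,\gamma}(v)\,\dd v=\int\psi(v)\big(f_{t,\gamma}(v)-f_{t,\gamma}(p_*)\big)\,\dd v=O(\epsilon^2).
\]
Averaging over $\gamma$ gives $\langle\varphi\rangle_t=D_t(p_*)-D_t(p_*-\epsilon)+O(\epsilon^2)$. Therefore
\begin{equation}
\label{eq:step2}
\ell_m=\frac{\bar D_m(p_*)-\bar D_m(p_*-\epsilon)}{\epsilon}+O(\epsilon).
\end{equation}

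\emph{Step 3: take the limit.}
By \eqref{eq:phi},
\[
\ell_m=\frac1\epsilon\sum_{i=0}^2a_i\int\bigg[\frac1m\sum_{t=1}^m\mu_t(\gamma)\,D_{t\mid\gamma}\big(x_i(\gamma)\big)\bigg]\nu(\dd\gamma).
\]
By Assumption~\ref{ass:averages}, the bracket lies in $[0,H]$ and converges for $\nu$-almost every $\gamma$. Bounded convergence shows that $\ell_m$ has a limit $\ell$. Since $T\to\infty$ in probability as $\delta\to0$, averaging \eqref{eq:step1} over $T$ gives $\E[\hat d]\to\ell$. Finally, \eqref{eq:step2} and Assumption~\ref{ass:limit} give
\[
\ell=\frac{D(p_*)-D(p_*-\epsilon)}{\epsilon}+O(\epsilon)=D'(p_*)+O(\epsilon).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

\begin{proof}
Steps~1 and~2 use neither Assumption~\ref{ass:limit} nor Assumption~\ref{ass:averages}, and together they give the first claim. For the second, average over $T$ and let $\delta\to0$. Under Assumption~\ref{ass:limit}, the difference quotient of $\bar D_m$ converges to that of $D$, which is $D'(p_*)+O(\epsilon)$.
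\end{proof}

\end{document}
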